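# Gröbner bases and Koszul filtrations of general complete intersections

Claude

*Autonomous unpublished manuscript*

Let $k$ be an algebraically closed field and $I$ an ideal of $S=k[x_1,\dots,x_N]$ generated by quadrics. The algebra $S/I$ is called *G-quadratic* if $I$ has a Gröbner basis of quadrics for some coordinates and some monomial order. Exhibiting such a basis, or else a Koszul filtration, is a standard way of proving that $S/I$ is Koszul ([CTV], [CRV], [CDR]). Eisenbud, Reeves and Totaro [ERT] posed the problem of deciding which ideals have such a basis. They showed that a general complete intersection of $e$ quadrics, although Koszul, has none if $N-e<(e-1)(e-2)/6$. At the other extreme, Conca [C] showed that $e$ general quadrics have one if $e>\binom N2$. To our knowledge, the exact range has not been determined since. We solve the problem for general forms of any one degree, in every characteristic. Special ideals, and generators of unequal degrees, are not treated.

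Notation is fixed in §1. In §2 we prove our first main result: *we determine all triples $(N,d,e)$ for which the ideal of $e$ general forms of degree $d$ in $N$ variables has a Gröbner basis of degree $d$.* For a complete intersection, the answer is a system of $e$ explicit inequalities. When $d=2$, the last of these is the condition of [ERT].

In §3 we put the answer for quadrics in closed form: *a general complete intersection of $e\ge3$ quadrics in $\mathbf P^n$ is G-quadratic if and only if $16n\ge e(3e+4)$.* The threshold is thus asymptotic to $3e^2/16$, whereas the known obstruction gives $e^2/6$. This completes the classification of the general quadratic algebras that are G-quadratic.

The same estimates yield our second main result in §4: *a general complete intersection of $e\ge2$ quadrics in $\mathbf P^n$ has a Koszul filtration if and only if $48n>(3e-1)^2$.* We end with a table of the thresholds.

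## 1. Notation

Let $V$ be a $k$-vector space of dimension $N=n+1$, and let $S=\operatorname{Sym}V^*$. Given coordinates, we write $V_j$ for the subspace $x_{j+1}=\dots=x_N=0$ and $\partial_j$ for $\partial/\partial x_j$. We fix $d\ge2$ and put
$$s(a)=\binom{a+d-1}{d},\qquad \varphi(a)=s(a)-2a,\qquad \psi(a)=s(a)-3a .$$
Thus $s(1)+\dots+s(h)=\binom{h+d}{d+1}$. We also fix $e$ with $1\le e\le s(N)$, and put
$$\delta_h=hN-\binom{h+d}{d+1}-(e-h)\bigl(s(h)-h\bigr)\qquad(1\le h\le e).$$
An ideal *has a Gröbner basis of degree $d$* if, for some coordinates and some monomial order, its initial ideal is generated in degree $d$.

**(1.1)** Let $A$ be a linear form on $S_d$. For $g\in S_{d-1}$, let $g\cdot A\in V$ be the linear form $\ell\mapsto A(g\ell)$ on $V^*$. The *support* of $A$ is the subspace $S_{d-1}\cdot A$ of $V$. It is contained in a subspace $U$ if and only if $A$ factors through the restriction $S_d\to\operatorname{Sym}^dU^*$.

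**(1.2)** If some forms of degree $d$ have no common zero in $U\smallsetminus\{0\}$, their restrictions to $U$ span a space of dimension at least $\dim U$.

**(1.3)** The group $G=\mathrm{GL}(V)\times\mathrm{GL}_e$ acts on the space $S_d^e$ of tuples $\mathbf f=(f_1,\dots,f_e)$. Let $L\subset S_d^e$ be a linear subspace stable under a parabolic subgroup $Q$. The morphism $G\times_QL\to S_d^e$ is proper. Hence $G\cdot L$ is closed, of codimension at least $\operatorname{codim}L-\dim G/Q$.

All our pairs $(L,Q)$ are defined over $\mathbf Z$. By properness, if $G\cdot L=S_d^e$ in characteristic zero, the same holds in every characteristic. A general tuple is then $G$-equivalent to a point of any prescribed dense open subset of $L$.

## 2. Gröbner bases of general ideals

Two parts of the following theorem were known for quadrics: part a) with $h=e$ is in [ERT], §6, and the existence statement in c) is the result of [C] quoted above. The main point is b).

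To prove b), we stratify the linear forms that annihilate a differential according to the dimension of their support. This device is used for linear spaces on complete intersections by Debarre and Manivel ([DM], §2), following Kollár ([K], V.4); see also [HL] for a related count. Here it has to be applied to a whole chain of supports.

**Theorem 2.1.** *Let $I\subset S$ be generated by $e$ general forms of degree $d$.*

a) *If $e\le N$ and $\delta_h<0$ for some $h\in\{1,\dots,e\}$, then $I$ has no Gröbner basis of degree $d$.*

b) *If $e\le N$ and $\delta_h\ge0$ for all $h\in\{1,\dots,e\}$, there are coordinates in which the reverse lexicographic initial ideal of $I$ is $(x_1^d,\dots,x_e^d)$.*

c) *If $e>N$, then $I$ has a Gröbner basis of degree $d$ if and only if $e>s(N)-N$.*

Assume first that $e\le N$. Consider the linear space and the affine space
$$L=\{\mathbf f\mid f_i|_{V_i}\in k\,x_i^d\ \text{ for all } i\},\qquad P=\{\mathbf f\mid f_i|_{V_i}=x_i^d\ \text{ for all } i\}.$$
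For quadrics, the first assertion of the next lemma is contained in [ERT], Theorem 19.

**Lemma 2.2.** *If $\mathbf f$ is a regular sequence whose ideal has a Gröbner basis of degree $d$, then $\mathbf f\in G\cdot L$. Every $\mathbf f\in P$ is a reverse lexicographic Gröbner basis, with leading terms $x_1^d,\dots,x_e^d$.*

*Proof.* In the first assertion, the initial ideal has height $e$ and is generated by $e$ monomials $m_1,\dots,m_e$. These are therefore pairwise coprime. Acting by $G$, we may assume that $m_i$ is the leading monomial of $f_i$, that $x_i$ is the largest variable dividing $m_i$, and that $x_1>\dots>x_e$.

A monomial of degree $d$ in $x_1,\dots,x_i$ other than $x_i^d$ is larger than $x_i^d$, and $x_i^d\ge m_i$. Such a monomial does not occur in $f_i$, so $\mathbf f\in L$.

For $\mathbf f\in P$, every term of $f_i$ other than $x_i^d$ involves one of $x_{i+1},\dots,x_N$. So the leading terms are the $x_i^d$, and they are pairwise coprime. ∎

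**Proof of a).** The space $L$ lies in the space $L_h$ defined by
$$f_i|_{V_i}\in k\,x_i^d\quad(i\le h),\qquad f_i|_{V_h}=0\quad(i>h).$$
This space is stable under the parabolic subgroup $Q$ that preserves $V_j$ and $\langle f_{j+1},\dots,f_e\rangle$ for $1\le j\le h$. We have
$$\operatorname{codim}L_h=\binom{h+d}{d+1}-h+(e-h)s(h),\qquad \dim G/Q=h(N+e-h-1).$$
The difference is $-\delta_h$. So a) follows from (1.3) and Lemma 2.2.

**Proof of b).** By (1.3) and Lemma 2.2, we may assume that $k$ has characteristic zero, and it suffices to show that $G\times P\to S_d^e$ is dominant.

The image of the differential at $(1,\mathbf f)$ is spanned by the tangent space of $P$, by $\mathfrak{gl}_e\cdot\mathbf f$, and by the tuples $(\ell\,\partial_jf_1,\dots,\ell\,\partial_jf_e)$ with $\ell\in V^*$. A tuple $\mathbf A=(A_1,\dots,A_e)$ of linear forms on $S_d$ annihilates this image if and only if
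$$\operatorname{supp}A_i\subset V_i\quad\text{and}\quad A_i(f_l)=0\qquad\text{for all } i,l,\tag{2.3}$$
and $\sum_i(\partial_jf_i)\cdot A_i=0$ for all $j$.

In this sum only the restriction $g_{ij}=(\partial_jf_i)|_{V_i}$ matters. It is $0$ for $j<i$ and $d\,x_i^{d-1}$ for $j=i$. With the convention that terms involving $A_i$ for $i>e$ are omitted, the last condition becomes
$$d\,x_j^{d-1}\cdot A_j+\sum_{i<j}g_{ij}\cdot A_i=0\qquad(1\le j\le N).\tag{2.4}$$
For $i<j$, the coefficients of the $g_{ij}$ are distinct coordinates on $P$. They occur in $\mathbf f|_{V_j}$ but not in $\mathbf f|_{V_{j-1}}$.

Let $Z$ be the set of pairs $(\mathbf f,\mathbf A)$, with $\mathbf f\in P$ and $\mathbf A\ne0$, that satisfy (2.3) and (2.4). Since $\mathbf A$ can be rescaled, every nonempty fibre of $Z\to P$ has positive dimension. *It therefore suffices to prove that $\dim Z\le\dim P$*: the differential is then surjective for general $\mathbf f\in P$.

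**(2.5)** Call a sequence of integers $0=h_0\le h_1\le\dots\le h_m=h$ *admissible of length $m$* if $h>0$, and if $h_j\le j$ and $h_j\ne1$ for all $j$. Put $t_j=h_j-h_{j-1}$. Step $j$ is a *jump* if $t_j>0$, and a *stay at level $h_j$* otherwise. Put
$$T=\sum_{j=1}^m\bigl(t_j(j-h_j)+\varphi(h_j)\bigr).$$

For a point of $Z$, let $U_j\subset V_j$ be the sum of the supports of $A_1,\dots,A_j$, and let $h_j=\dim U_j$. Since $f_i$ does not vanish on $V_i\smallsetminus V_{i-1}$, the forms $f_l$ have no common zero in $V_e\smallsetminus\{0\}$. So (1.2) applies to every subspace of $V_e$. In particular, (2.3) rules out $h_j=1$, and $(h_j)$ is admissible of length $e$.

Fix this sequence. Let $\dim P+E$ be the dimension of the corresponding stratum of $Z$, assumed nonempty. We must show that $E\le0$.

**Lemma 2.6.** *Let $\nu$ be the number of jumps. Let $\varepsilon=1$ if $d=2$, and $\varepsilon=0$ otherwise. Then*
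$$E\le T+\nu-\varepsilon-(N-e)h .$$
*If $d=2$ and the first jump occurs at a step $j$ with $h_j<j-1$, this bound can be lowered by $1$.*

*Proof.* We construct $(\mathbf f|_{V_j},A_1,\dots,A_j)$ by induction on $j$. At step $j$ we impose (2.3) on $A_j$, and the $j$-th equation (2.4). Both conditions involve only the data constructed up to that step. Let $p_j$ be the number of coordinates of $P$ that occur in $\mathbf f|_{V_j}$ but not in $\mathbf f|_{V_{j-1}}$, so that $\sum p_j=\dim P$.

By (1.1), the linear map $(g_{ij})_{i<j}\mapsto\sum_{i<j}g_{ij}\cdot A_i$ has image $U_{j-1}$ for $j\le e$, and $U_e$ for $j>e$. A step $j>e$ therefore adds $p_j-h$ parameters. For $j\le e$ there are two cases.

*First case: $U_j\subset V_{j-1}$.* The choice of $U_j\supset U_{j-1}$ depends on $t_j(j-1-h_j)$ parameters. By (1.2) and (2.3), the choice of $A_j$ then depends on at most $s(h_j)-h_j$ parameters. Since $x_j^{d-1}\cdot A_j=0$, equation (2.4) imposes $h_{j-1}$ independent linear conditions on the $p_j$ new coordinates. The total is at most
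$$p_j+t_j(j-h_j)+\varphi(h_j).$$

*Second case: $U_j\not\subset V_{j-1}$.* The step is then a jump. Choose the $p_j$ new coordinates freely, and then choose $U_j$, which depends on $t_j(j-h_j)$ parameters.

Equation (2.4) prescribes $A_j$ on the $h_j$-dimensional subspace $x_j^{d-1}U_j^*$ of $\operatorname{Sym}^dU_j^*$. This subspace restricts to zero on the hyperplane $U_j\cap V_{j-1}$. On that hyperplane the $f_l$ span a space of dimension at least $h_j-1$, by (1.2). Taking (2.3) into account, $A_j$ is thus prescribed on a subspace of dimension at least $2h_j-1$. The total is at most
$$p_j+t_j(j-h_j)+\varphi(h_j)+1 .$$

Summing over $j$ gives $E\le T+\nu-(N-e)h$. Now let $d=2$, and let $j$ be the first jump. Equation (2.4) reads $x_j\cdot A_j=0$, so $U_j\subset V_{j-1}$. Only the first case occurs at this step, which accounts for $\varepsilon$.

Suppose moreover that $h_j<j-1$. As $A_1=\dots=A_{j-1}=0$, the pair $(\mathbf f|_{V_{j-1}},U_j)$ ranges over the product of an affine space and a Grassmannian, which is irreducible. On a dense open subset of this product, the $f_l|_{U_j}$ span a space of dimension at least $h_j+1$. Indeed, take $f_l=x_l^2$ and $U_j$ general. Then $x_1,\dots,x_{h_j}$ are coordinates on $U_j$, and the restriction of $x_{h_j+1}^2$ has a nonzero cross term because $h_j\ge2$.

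Over this open subset, $A_j$ has one parameter fewer. Over its complement, the pair $(\mathbf f|_{V_{j-1}},U_j)$ has one parameter fewer. ∎

**(2.7)** We now evaluate $T$ for an admissible sequence of any length $m$. An integer $c$ is *skipped* at step $j$ if $h_{j-1}<c<h_j$; we then put $a(c)=h_{j-1}$.

In the first $j$ steps, the number of stays minus the number of skipped integers is $j-h_j\ge0$. So we can match the skipped integers with distinct stays, each stay preceding the corresponding jump. Fix such a matching, and let $b(c)\le a(c)$ be the level of the stay matched with $c$. Exactly $m-h$ stays remain unmatched. Put
$$\gamma(c)=a(c)-\varphi(c)+\psi(b(c)),\qquad \Psi=\sum_{j\text{ an unmatched stay}}\psi(h_j).$$

**Lemma 2.8.** *We have*
$$T=\binom{h+d}{d+1}+h(m-2h-1)+\sum_{c\text{ skipped}}\gamma(c)+\Psi,\qquad \Psi\le(m-h)\max\{0,\psi(h)\}.$$
*If $d\ge3$, then $\gamma(c)\le1$. If $d=2$ and $\gamma(c)>0$, then $b(c)=0$ and $(c,a(c),\gamma(c))$ is one of*
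$$(1,0,1),\qquad(2,0,1),\qquad(3,2,2),\qquad(4,3,1).$$

*Proof.* Summation by parts gives
$$\sum_j t_j(j-h_j)=h(m-h)+\sum_j h_{j-1}(t_j-1).$$
So a stay at level $a$ contributes $\varphi(a)-a=\psi(a)$ to $T-h(m-h)$. A jump from $a$ to $a'$ contributes
$$\varphi(a')+a(a'-a-1)=\sum_{a<c\le a'}\varphi(c)+\sum_{a<c<a'}\bigl(a-\varphi(c)\bigr).$$
The formula for $T$ follows, since $\sum_{c=1}^h\varphi(c)=\binom{h+d}{d+1}-h(h+1)$.

Since $s(a+1)-s(a)\ge a+1$, the function $\psi$ is nondecreasing on the integers $\ge2$. As $\psi(0)=0$ and level $1$ does not occur, the bound on $\Psi$ follows.

Next, write $\gamma(c)=a(c)-c+\psi(b(c))-\psi(c)$. This is negative if $b(c)\ge2$. If $b(c)=0$ and $d\ge3$, it is at most $1$, because $\psi(1)=-2$ and $\psi(2)=d-5\ge-2$. If $b(c)=0$ and $d=2$, it equals $a(c)-\varphi(c)$. Here $\varphi(1),\dots,\varphi(4)$ are $-1,-1,0,2$, and $\varphi(c)\ge c$ for $c\ge5$. Since $a(c)<c$ and $a(c)\ne1$, this gives the list. ∎

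We return to the proof of b), where $m=e$. Put
$$\Gamma=\sum_{c\text{ skipped}}(\gamma(c)-1)-\varepsilon .$$
By Lemma 2.8, $\Gamma\le0$. Moreover $\Gamma\le-1$ if $d=2$ and $h\le3$, since $3$ is then not skipped. There are $h-\nu$ skipped integers, so Lemmas 2.6 and 2.8 give
$$E\le\binom{h+d}{d+1}-h(N-2e+2h)+\Gamma+\Psi .\tag{2.9}$$
If $\psi(h)\ge0$, substituting $\Psi\le(e-h)(s(h)-3h)$ gives $E\le-\delta_h\le0$, as required.

Suppose now that $\psi(h)<0$, so that $\Psi\le0$. Note that $e\ge h\ge2$. We shall use only the inequality $\delta_e\ge0$, which reads
$$N\ge u(e):=\frac1{d+1}\binom{e+d}{d}.$$

If $d\ge3$, then $\psi(3)>0$. So $h=2$, and (2.9) gives $E\le4e+d-6-2N$. Now $u(2)=(d+2)/2$, and $u(i+1)-u(i)\ge d(d+2)/6>2$ for $i\ge2$. Hence $2N\ge4e+d-6$ and $E\le0$.

If $d=2$, then $h\in\{2,3,4\}$. Since $u(e)=(e+1)(e+2)/6>2e-4$, we have $N\ge2e-3$, and equality is possible only for $e\in\{4,5\}$. For $h=4$, (2.9) gives $E\le20-20=0$. For $h=3$, it gives $E\le10-9-1=0$. For $h=2$, it gives
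$$E\le1-2(N-2e+3)+\Psi .$$
In this last case every stay at level $2$ is unmatched and contributes $-3$ to $\Psi$. So the bound is $\le0$, unless $N=2e-3$ and the only jump occurs at step $e$. Then the bound is $1$, and $h_e=2<e-1$ because $e\ge4$. The last assertion of Lemma 2.6 gives $E\le0$. This proves b).

**Proof of c).** Put $W=I_d$ and $q=s(N)-e$. The algebra $S/I$ is Artinian. So an initial ideal generated in degree $d$ contains $x^d$, where $x$ is the smallest variable. As $x^d$ is the smallest monomial of degree $d$, it lies in $W$. The $d$-th powers form a subvariety of dimension $N-1$ of the projective space of $S_d$. For general $W$ this forces $q\le N-1$.

Conversely, let $q\le N-1$; the argument is that of [C] for quadrics. The variety of pairs $([x],W)$ with $x^d\in W$ is irreducible and maps onto the Grassmannian. The condition $x^{d-1}S_1+W=S_d$ defines a nonempty open subset of it. So for general $W$ there are coordinates such that $x_N^d\in W$ and the monomials
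$$x_N^{d-1}x_{N-1},\ \dots,\ x_N^{d-1}x_{N-q}$$
form a basis of $S_d/W$.

In the reverse lexicographic order these are the smallest monomials of degree $d$ after $x_N^d$. Hence all other monomials of degree $d$ lie in the initial ideal. A multiple $z\,x_N^{d-1}x_{N-i}$ of a basis monomial by a variable $z$ is divisible by one of these others: by $x_N^d$ if $z=x_N$, and by $z\,x_N^{d-2}x_{N-i}$ otherwise. So the degree $d$ part of the initial ideal generates all of $S_{d+1}$. This completes the proof of the theorem. ∎

**Remarks 2.10.** 1) For fixed $d$ and $e\to\infty$, the strongest of the inequalities $\delta_h\ge0$ occurs at $h\sim(1-d^{-2})e$. The least $N$ allowed in b) is asymptotic to
$$\Bigl(1-\frac1{d^2}\Bigr)^{d-1}\frac{e^d}{d\cdot d!}.$$

2) The theorem shows that, for general forms of one degree, nothing is gained by allowing monomial orders other than the reverse lexicographic one.

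## 3. Quadrics

For $d=2$, the inequalities of Theorem 2.1 reduce to a single one.

**Theorem 3.1.** *The algebra defined by $e$ general quadrics in $N$ variables is G-quadratic if and only if*
$$e\le2,\qquad\text{or}\qquad 16(N-1)\ge e(3e+4),\qquad\text{or}\qquad e>\binom N2 .$$
*In particular, a general complete intersection of $e\ge3$ quadrics in $\mathbf P^n$ is G-quadratic if and only if $16n\ge e(3e+4)$.*

*Proof.* If $e>N$, the first two conditions fail, and the third is that of Theorem 2.1.c). Assume $e\le N$; the third condition then implies the first. With $\mu=3e+2$ and $g=h-1$, we have
$$\delta_h=h\Bigl(n-\frac{g(\mu-2g)}6\Bigr),\qquad 0\le g\le e-1 .$$
For $e\le2$ these numbers are nonnegative. For $e=3$ they are nonnegative exactly when $n\ge3$, that is, when $16n\ge39$.

For $e\ge4$, an integer nearest to $\mu/4$ lies in $[0,e-1]$, and the maximum of $g(\mu-2g)$ is $\lfloor\mu^2/8\rfloor$. Since $\mu^2\equiv0$, $1$ or $4\pmod 8$, the inequality $6n\ge\lfloor\mu^2/8\rfloor$ is equivalent to $48n\ge\mu^2-4=3e(3e+4)$. ∎

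**Example 3.2.** For complete intersections with $e\le9$, the necessary condition of [ERT] turns out to be sufficient. The first case it misses is that of ten general quadrics in $\mathbf P^{21}$. There $\delta_{10}=0$ but $\delta_9=-3$, so there is no quadratic Gröbner basis.

## 4. Koszul filtrations

In this section $d=2$ and $e\le N$. Following [CTV], a *Koszul filtration* of a standard graded algebra $R$ is a family $\mathcal F$ of ideals generated by linear forms, with two properties:

- $\mathcal F$ contains $0$ and the homogeneous maximal ideal;
- every nonzero $J\in\mathcal F$ contains some $J'\in\mathcal F$ such that $J/J'$ is cyclic and $(J':J)\in\mathcal F$.

The known obstruction for complete intersections concerns the Artinian case. For $e=N\ge5$, a general complete intersection contains no reducible quadric, and so has no Koszul filtration (cf. [CRV], and [KSV], §5).

**Theorem 4.1.** *The algebra defined by a general complete intersection of $e\ge2$ quadrics in $\mathbf P^n$ has a Koszul filtration if and only if $48n>(3e-1)^2$.*

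Put $L'=\{\mathbf f\mid f_i|_{V_{i-1}}=0\text{ for all }i\}$. Let $P'\subset L'$ be the open subset where $f_1,\dots,f_j$ have no common zero in $V_j\smallsetminus\{0\}$, for each $j\le e$. It contains $(x_1^2,\dots,x_e^2)$. For $R=S/(\mathbf f)$, put $J_j=(x_{j+1},\dots,x_N)R$ and $R_j=R/J_j$.

**Lemma 4.2.** *If $\mathbf f$ is a regular sequence and $R$ has a Koszul filtration, then $\mathbf f\in G\cdot L'$. If $\mathbf f\in P'$, then $R$ has a Koszul filtration.*

*Proof.* Descend from the maximal ideal in a Koszul filtration. This gives coordinates such that, for every $j$, the annihilator of $x_j$ in $R_j$ is generated by linear forms. Let $W_j$ be the span of the $f_l|_{V_j}$. We show by descending induction that $W_j$ is spanned by a regular sequence.

If $x_j$ is not a zero divisor in $R_j$, this property clearly passes from $W_j$ to $W_{j-1}$. Otherwise $W_j$ contains a nonzero quadric $x_j\ell$, so $\dim W_{j-1}\le\dim W_j-1$. On the other hand, $\dim R_{j-1}\le\dim R_j$ shows that the ideal generated by $W_{j-1}$ has height at least $\dim W_j-1$. So the property passes to $W_{j-1}$ in this case too.

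Hence $\dim W_j\le j$: the elements of $W_N$ that vanish on $V_j$ form a space of dimension at least $e-j$. Choosing independent $f_e,f_{e-1},\dots,f_1$ in this order, we obtain a basis of $W_N$ that lies in $L'$.

Now let $\mathbf f\in P'$. Then $f_1,\dots,f_e,x_{e+1},\dots,x_N$ is a regular sequence, so $(J_j:J_{j-1})=J_j$ for $j>e$. For $j\le e$, the algebra $R_j$ is defined in $k[x_1,\dots,x_j]$ by the regular sequence $f_1|_{V_j},\dots,f_j|_{V_j}$, and $f_j|_{V_j}=x_j\ell_j$ for some linear form $\ell_j$. So in $R_j$ the annihilator of $x_j$ is $(\ell_j)$, and that of $\ell_j$ is $(x_j)$. The ideals $J_j$ for $0\le j\le N$ and $J_j+(\ell_j)$ for $1\le j\le e$ therefore form a Koszul filtration. ∎

By (1.3), it remains to decide when $G\cdot L'=S_2^e$. Put $\mu=3e-1$. For $3\le h\le e-1$ and $g=h-1$, put
$$\eta_h=h(N+e-h-1)-\binom{h+1}3-(e-h)\binom{h+1}2-2=h\Bigl(n-\frac{g(\mu-2g)}6\Bigr)-2 .$$

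**The condition is necessary.** The space $L'$ lies in the space of tuples such that $f_{j+1},\dots,f_e$ vanish on $V_j$ for $3\le j\le h$. The latter has codimension $\binom{h+1}3-4+(e-h)\binom{h+1}2$. It is stable under the parabolic subgroup that preserves $V_j$ and $\langle f_{j+1},\dots,f_e\rangle$ for $3\le j\le h$, whose codimension in $G$ is $h(N+e-h-1)-6$. By (1.3), $G\cdot L'$ has codimension at least $-\eta_h$.

Suppose that $48n\le\mu^2$. Since $n\ge e-1\ge1$, this forces $e\ge5$. Let $g$ be the integer nearest to $\mu/4$, the smaller one in case of a tie. Then $3\le g\le e-2$ and $g(\mu-2g)=\lfloor\mu^2/8\rfloor\ge6n$. So $\eta_{g+1}<0$, and $G\cdot L'\ne S_2^e$.

**The condition is sufficient.** Suppose that $48n>\mu^2$. As $\mu$ is prime to $3$, we have $\mu^2\equiv1$, $4$, $16$ or $25\pmod{48}$. Therefore
$$n-\frac{g(\mu-2g)}6\ \ge\ n-\frac{\mu^2}{48}\ \ge\ \frac{23}{48}\ >\ \frac25 .$$
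Also $\mu^2-48(2e-6)=(3e-17)^2\ge0$, so $n>2e-6$. These two facts give
$$\eta_h\ge0\ \text{ for } 5\le h\le e-1,\qquad N\ge2e-4 .\tag{4.3}$$

As in §2, we may assume that $k$ has characteristic zero, and we consider the differential of $G\times P'\to S_2^e$. A tuple $\mathbf A$ annihilates its image at $(1,\mathbf f)$ if and only if, for all $i$, $l$ and $j$,
$$\operatorname{supp}A_i\subset V_{i-1},\qquad A_i(f_l)=0,\qquad\sum_{i\le\min(j,e)}(\partial_jf_i)|_{V_{i-1}}\cdot A_i=0 .\tag{4.4}$$
The terms with $i>j$ are absent because $f_i|_{V_{i-1}}=0$. The coefficients of the linear forms in the $j$-th sum are distinct coordinates on $L'$, occurring in $\mathbf f|_{V_j}$ but not in $\mathbf f|_{V_{j-1}}$.

Let $\mathbf A\ne0$. We have $A_1=0$. Now let $U_j\subset V_j$ be the sum of the supports of $A_1,\dots,A_{j+1}$, and let $h_j=\dim U_j$. By (1.2), the sequence $(h_j)$ is admissible of length $m=e-1$. Let $\dim P'+E$ be the dimension of the corresponding stratum of pairs $(\mathbf f,\mathbf A)$. Again it suffices to show that $E\le0$.

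We count as in the first case of Lemma 2.6. Let $1\le j\le e-1$, and suppose $\mathbf f|_{V_j}$ and $A_1,\dots,A_j$ are given.

- The space $U_j$ depends on $t_j(j-h_j)$ parameters.
- The form $A_{j+1}$ then depends on at most $s(h_j)-h_j$ parameters, by (1.2).
- The $(j+1)$-th sum in (4.4) imposes $h_j$ independent conditions on the new coordinates of $\mathbf f|_{V_{j+1}}$.

Each of the last $N-e$ sums imposes $h$ further conditions. Let $j$ be the first jump. Put $\rho=1$ if $h_j<j$, and $\rho=0$ otherwise. If $\rho=1$, the last argument in the proof of Lemma 2.6, applied to the pair $(\mathbf f|_{V_j},U_j)$, saves one parameter. Thus $E\le T-\rho-(N-e)h$, and Lemma 2.8 gives
$$E\le\binom{h+2}3-h(N-2e+2h+2)+\sum_{c\text{ skipped}}\gamma(c)-\rho+\Psi .\tag{4.5}$$

We claim that $\sum\gamma(c)-\rho\le2$. In the list of Lemma 2.8, the entry $(3,2,2)$ means that level $2$ is visited and $3$ is skipped. It excludes both $(2,0,1)$ and $(4,3,1)$. So $\sum\gamma(c)\le3$, which settles the case $\rho=1$. If $\rho=0$, every stay at level $0$ is matched with an integer skipped at the first jump. Only $(1,0,1)$ and $(2,0,1)$ can then occur, and the claim follows.

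If $h\ge5$, then $\psi(h)\ge0$. Substituting $\Psi\le(e-1-h)\psi(h)$ in (4.5) gives $E\le-\eta_h$, which is $\le0$ by (4.3).

If $h\le4$, then $\Psi\le0$, and we use $N\ge2e-4$. For $h=4$ we get $E\le20-24+2<0$. For $h=3$ we get $E\le10-12+2=0$. For $h=2$ we have $\sum\gamma(c)=1$, so
$$E\le1-2(N-2e+4)-\rho+\Psi .$$
This is negative if $N>2e-4$. If $N=2e-4$, then $e\ge4$, so there are $e-3\ge1$ unmatched stays. One at level $2$ contributes $-3$ to $\Psi$, and one at level $0$ forces $\rho=1$. In both cases $E\le0$. This proves Theorem 4.1. ∎

The table gives the least $n$ for which a general complete intersection of $e$ quadrics in $\mathbf P^n$ has each property. Its last row is the lower bound of [ERT] for G-quadraticity.

| $e$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 20 | 50 |
|---|---|---|---|---|---|---|---|---|---|---|
| Koszul filtration | 2 | 3 | 5 | 7 | 9 | 12 | 15 | 18 | 73 | 463 |
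| G-quadratic | 3 | 4 | 6 | 9 | 11 | 14 | 18 | 22 | 80 | 482 |
| Bound of [ERT] | 3 | 4 | 6 | 9 | 11 | 14 | 18 | 21 | 76 | 441 |
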